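# Sharp strong-coupling asymptotics for a δ-interaction on a loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exner and Yoshitomi proved that the $n$th eigenvalue of $-\Delta-\beta\delta_\Gamma$ on a $C^4$ loop is $-\beta^2/4+\mu_n+O(\beta^{-1}\log\beta)$. We show that the two-term formula holds exactly when the loop has square-integrable curvature, and we determine the sharp size of the remainder. For curvature in $H^1$ the remainder is $O(\beta^{-2})$, and we compute its leading coefficient. We also determine all negative eigenvalues, up to the edge of the essential spectrum, with a uniform error $o(1)$.

## 1. Introduction and results

Let $\Gamma:\mathbb T=\mathbb R/L\mathbb Z\to\mathbb R^2=\mathbb C$ be a rectifiable Jordan curve parametrized by arc length. For $\beta>0$ put
$$q_\beta[u]=\int_{\mathbb R^2}|\nabla u|^2dx-\beta\int_{\mathbb T}|u(\Gamma(s))|^2ds .$$
Let $\lambda_1(\beta)\ge-\infty$ be the infimum of $q_\beta[u]$ over $L^2$-normalized $u\in C_c^\infty(\mathbb R^2)$.

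If $\Gamma\in H^2(\mathbb T)$, then $\Gamma'=e^{i\theta}$ with curvature $\gamma=\theta'\in L^2(\mathbb T)$. The form $q_\beta$ on $H^1(\mathbb R^2)$ then defines a self-adjoint operator $H_\beta$ with essential spectrum $[0,\infty)$ [BEKŠ]. Let $\lambda_1(\beta)\le\dots\le\lambda_{N(\beta)}(\beta)$ be its negative eigenvalues. Let $\mu_1<\mu_2\le\dots$ be the eigenvalues of
$$S=-\frac{d^2}{ds^2}-U,\qquad U=\frac{\gamma^2}4\in L^1(\mathbb T),$$
defined by its form on $H^1(\mathbb T)$, and let $\phi_n$ be orthonormal eigenfunctions. We study
$$r_n(\beta)=\lambda_n(\beta)+\frac{\beta^2}4-\mu_n .$$

### Previous results

Exner and Yoshitomi [EY] proved, for $\Gamma\in C^4$ and fixed $n$,
$$r_n(\beta)=O(\beta^{-1}\log\beta),\qquad N(\beta)=\frac{L\beta}{2\pi}+O(\log\beta).\tag{1.1}$$
This is the best remainder for $r_n$ that I know of. It is the one quoted in the survey [E] and in the recent paper [BKP].

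The extensions to open arcs [EP] and to surfaces with boundary [DEKP] have the same or a weaker remainder. For cusps [FP] and corners [BKP], the leading term of $\lambda_1$ changes. For non-resonant corners, [BKP] gives a two-term formula for the higher eigenvalues with remainder $O(\beta^{-1/2}\log\beta)$. All these eigenvalue formulas concern a fixed index.

### New results

Put $\omega(\delta)=\sup_{|h|\le\delta}\|\gamma(\cdot+h)-\gamma\|_{L^2}$. For every $\gamma\in L^2$ this tends to $0$ with $\delta$.

**Theorem 1.** *Let $\Gamma\in H^2$. There are $C$ and $\beta_0$, depending only on $\Gamma$, such that the following hold for $\beta\ge\beta_0$.*

*(a) For every $n\le N(\beta)$,*
$$|r_n(\beta)|\le C\Big(\omega(1/\beta)^2+\frac{n^2}{\beta^2}\Big).$$

*(b) Put $\tau=(2\pi n/(L\beta))^2$. As $\beta\to\infty$, uniformly in $1\le n\le N(\beta)$,*
$$\lambda_n(\beta)=-\frac{\beta^2}4+\mu_n+\frac{6\tau-5\tau^2}{4L}\int_{\mathbb T}\gamma^2ds+o(1).$$

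*(c)* $\displaystyle 2\Big\lfloor\frac{L\beta}{4\pi}-\frac C\beta\Big\rfloor+1\le N(\beta)\le2\Big\lfloor\frac{L\beta}{4\pi}+\frac C\beta\Big\rfloor+1 .$

Both the hypothesis and the rate are optimal.

**Theorem 2.** *(a) If $\Gamma$ is a rectifiable Jordan curve and $\Gamma\notin H^2$, then $\lambda_1(\beta)+\beta^2/4\to-\infty$.*

*(b) If $\Gamma\in H^2$, there are $c,C>0$ such that $r_1(\beta)\ge c\,\omega(1/\beta)^2-C\beta^{-2}$ for large $\beta$.*

Thus, for $0<\sigma\le1$, we have $r_1=O(\beta^{-2\sigma})$ if and only if $\omega(\delta)=O(\delta^\sigma)$. In particular, $r_1=O(\beta^{-2})$ if and only if $\gamma\in H^1$. By Theorem 1(b,c), when $n$ varies with $\beta$, we have $r_n(\beta)\to0$ if and only if $n=o(\beta)$.

For a Hermitian form $B$ on $\ker(S-\mu_n)$, label its eigenvalues in increasing order by the indices $l$ with $\mu_l=\mu_n$. Write $B_{(n)}$ for the one with label $n$. If $\mu_n$ is simple, then $B_{(n)}=B[\phi_n]$.

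**Theorem 3.** *Fix $n$.*

*(a) If $\gamma\in H^1(\mathbb T)$, in particular if $\Gamma\in C^3$, then $r_n(\beta)=B_{(n)}\beta^{-2}+o(\beta^{-2})$, where*
$$B[\phi]=\int_{\mathbb T}\Big(\big(6\mu_n\gamma^2+\tfrac12\gamma'^2\big)|\phi|^2+\tfrac32\gamma^2\,(|\phi|^2)''\Big)ds .$$

*(b) If $\gamma$ is piecewise $H^1$, with jumps $[\gamma]_i$ at finitely many points $s_i$, then $r_n(\beta)=B_{(n)}\beta^{-1}+o(\beta^{-1})$, where now*
$$B[\phi]=\frac8{15\pi}\sum_i[\gamma]_i^2\,|\phi(s_i)|^2 .$$

For a circle, (a) gives $r_n\sim6\gamma^2\mu_n\beta^{-2}$. So the term $n^2/\beta^2$ in Theorem 1(a) is sharp too.

### Method and credit

Tubular coordinates, on which [EY] rests, are not available for unbounded curvature. We use the Birman–Schwinger operator [BEKŠ] and compare it with that of a straight line, as in [EI]. The variance of the tangent angle appears as the leading correction in the weak-bending problem of [EK]. The proof of Theorem 2(a) uses mean-square chords as in [EHL], in the spirit of [BBM]. For $C^\infty$ curves, Theorem 1(c) is what the theory of pseudodifferential operators on the circle [R] leads one to expect. Its point here is that $\gamma\in L^2$ suffices.

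The main new ingredients are a matrix bound uniform in the spectral parameter (Lemma 2) and an exact reduction to a perturbation of $S$ (Section 4).

## 2. Preliminaries

By scaling we take $L=2\pi$. Positive constants $c,C$ depend only on $\Gamma$ unless stated otherwise. Except in §2.4 we assume $\Gamma\in H^2$. Throughout,
$$b=\beta/2,\qquad m=\lfloor n/2\rfloor,\qquad\rho_j=(\kappa^2+j^2)^{1/2}\quad(\kappa>0,\ j\in\mathbb Z).$$

### 2.1. Fourier notation and the operator $S$

Let $e_j=e^{ijs}/\sqrt{2\pi}$ and $\hat f_j=\langle f,e_j\rangle$. We write $\|f\|$ for the $L^2$ norm and $\|f\|_A=\sum|\hat f_j|$. The norm $\|\cdot\|_A$ is submultiplicative, and
$$\|f\|_\infty^2\le\|f\|_A^2\le C\|f\|\,\|f\|_{H^1}.$$

For an operator or form $T$, write $T[f,g]=\langle Tf,g\rangle$, $T[f]=T[f,f]$ and $T_{jk}=T[e_k,e_j]$. Functions act by multiplication, so $|U_{jk}|\le C$. The entries of an integral operator are bounded by the $L^1$ norm of its kernel.

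Let $X_{\le m}$ and $X_{\ge m}$ be the closed spans of the $e_j$ with $|j|\le m$ and $|j|\ge m$, respectively. Then $\dim X_{\le m}\ge n$ and $\operatorname{codim}X_{\ge m}\le n-1$.

Put $\delta_j=\min(|j|,||j|-m|)$, so that $\delta_j^2\le|j^2-m^2|$. For every $a>0$ there is $C_a$, independent of $m$, with $\sum_j(a\delta_j^2+C_a)^{-1}\le1$. By Cauchy–Schwarz,
$$\Big(\sum_j|x_j|\Big)^2\le\sum_j(a\delta_j^2+C_a)|x_j|^2.\tag{2.1}$$

**Lemma 1.** *We have $|\mu_n-m^2|\le C$ and $\|\phi_n\|_A\le C$. Moreover, $\mu_n=m^2-U_{00}+o(1)$ as $n\to\infty$.*

*Proof.* By (2.1), $|U[f]|\le\sum(|j^2-m^2|+C)|\hat f_j|^2$. The min–max principle on $X_{\le m}$ and $X_{\ge m}$ gives the first claim.

The eigenvalue equation then gives $|j^2-m^2||\hat\phi_{n,j}|\le C\|\phi_n\|_A$. Separating the indices with $||j|-m|\le K$, we get $\|\phi_n\|_A\le C\sqrt K+CK^{-1}\|\phi_n\|_A$. A large fixed $K$ gives the second claim.

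For the last claim, write $f=u+w$, where $u$ contains the modes $\pm m$, and let $\mathcal D=\sum|j^2-m^2||\hat f_j|^2$. Then $\|w\|_A^2\le o(1)\mathcal D$ by Cauchy–Schwarz, and $U_{m,-m}\to0$ by Riemann–Lebesgue. Hence $|U[f]-U_{00}\|f\|^2|\le o(1)\|f\|^2+\mathcal D$. Apply min–max again. ∎

### 2.2. The Birman–Schwinger principle

Let $G(r)=K_0(\kappa r)/2\pi$, where $K_\nu$ is the Macdonald function. Let $Q=Q_\kappa$ be the operator in $L^2(\mathbb T)$ with kernel $G(|\Gamma(s)-\Gamma(t)|)$.

Equip $H^1(\mathbb R^2)$ with the squared norm $\|\nabla u\|^2+\kappa^2\|u\|^2$, and let $\mathsf t$ be the compact trace map into $L^2(\mathbb T)$. Then $Q=\mathsf t\mathsf t^*$, while $q_\beta+\kappa^2\|\cdot\|^2$ is the form of $1-\beta\mathsf t^*\mathsf t$. Let $\nu_1(\kappa)\ge\nu_2(\kappa)\ge\dots$ be the eigenvalues of $Q$. Counting negative and null directions gives
$$\lambda_n(\beta)=-\kappa^2\ \Longrightarrow\ \nu_n(\kappa)=1/\beta,\qquad\quad\nu_n(\kappa)>1/\beta\ \Longrightarrow\ n\le N(\beta).\tag{2.2}$$
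As a form, $Q_\kappa$ is nonincreasing in $\kappa$.

### 2.3. The kernel

Put $F(x)=|x|K_1(|x|)$. This function is positive and decreasing in $|x|$, and $|x^pF^{(p)}(x)|\le C_pe^{-|x|/2}$. We have
$$\int_{\mathbb R}G(|h|)e^{i\xi h}dh=\frac1{2\sqrt{\kappa^2+\xi^2}},\qquad\int_{\mathbb R}h^2F(\kappa h)e^{i\xi h}dh=\frac{3\pi\kappa^2(\kappa^2-4\xi^2)}{(\kappa^2+\xi^2)^{7/2}}.\tag{2.3}$$
The first formula is classical. The second follows by applying $2\pi\kappa\partial_\kappa\partial_\xi^2$.

Write $t=s+h$ with $|h|\le\pi$, and define $d=d(s,t)$ by $|\Gamma(t)-\Gamma(s)|^2=h^2(1-d)$. The kernel of $Q$ is $G(|h|)+\Phi(\kappa h,d)$, where
$$\Phi(x,d)=\frac{K_0(|x|\sqrt{1-d})-K_0(|x|)}{2\pi}=\frac1{4\pi}\int_0^d\frac{F(x\sqrt{1-y})}{1-y}\,dy\ \ge\ \frac{F(x)\,d}{4\pi}.\tag{2.4}$$

Define $Q^0$ by $Q^0e_j=e_j/(2\rho_j)$. By (2.3), $R=Q-Q^0$ has kernel
$$R(s,t)=\Phi(\kappa h,d)-g(h),\qquad g(h)=\sum_{l\ne0}G(|h+2\pi l|).$$
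The function $g$ is even. Since $|G^{(p)}(r)|\le C_pr^{-p}e^{-\kappa r/2}$ for $p\ge1$, on $[-\pi,\pi]$ we have
$$|g^{(p)}|\le Ce^{-c\kappa}\quad(p=2,3,4;\ \kappa>0),\qquad|g|\le Ce^{-c\kappa}\quad(\kappa\ge1).\tag{2.5}$$

Since $\Gamma$ is a regular $C^1$ Jordan curve, $0\le d\le d_0<1$. On this range (2.4) gives
$$|x^p\partial_x^p\Phi|\le C_p\,d\,e^{-c|x|},\qquad|x^p\partial_x^p\partial_d^q\Phi|\le C_{pq}e^{-c|x|}\quad(q\ge1).\tag{2.6}$$

Let $\alpha=\big|\int_s^t|\gamma|\big|$. Then $\alpha\le C|h|^{1/2}$, and $\int_{\mathbb T}\alpha^2ds\le Ch^2$ for fixed $h$. We have
$$d=\iint_{[0,1]^2}\big(1-\cos(\theta(s+xh)-\theta(s+yh))\big)\,dx\,dy\le\alpha^2.\tag{2.7}$$
Replacing $1-\cos z$ by $z^2/2$ in (2.7) gives the variance of $\theta$ on the arc,
$$v=\frac{h^2}{12}\iint_{[0,1]^2}P(x,y)\gamma(s+xh)\gamma(s+yh)\,dx\,dy,\qquad P=12(\min(x,y)-xy)\ge0.\tag{2.8}$$
Direct integration gives
$$\int_0^1P\,dy=6x(1-x),\quad\iint P=1,\quad\iint P\,|x-y|=\tfrac15,\quad\iint P\,(x-y)^2=\tfrac1{15}.$$
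Since $|d-v|\le\alpha^4$, Taylor's formula and (2.6) give
$$\Big|\Phi(\kappa h,d)-\frac{F(\kappa h)\,v}{4\pi}\Big|\le Ce^{-c\kappa|h|}\alpha^4.\tag{2.9}$$

### 2.4. Proof of Theorem 2(a)

Here $\Gamma$ is only rectifiable; (2.3) and (2.4) remain valid. Suppose that along a sequence $\beta\to\infty$ we have $\lambda_1(\beta)\ge-\kappa^2$, with $\kappa^2=b^2+C$. For $u\in C_c^\infty$,
$$\Big|\int_{\mathbb T}u(\Gamma(s))\,ds\Big|^2\le\frac{2\pi}\beta\big(\|\nabla u\|^2+\kappa^2\|u\|^2\big).$$
The squared dual norm of a positive measure is its energy. Hence $\iint G(|\Gamma(s)-\Gamma(t)|)\,ds\,dt\le\pi/b$.

The term $G(|h|)$ contributes $\pi/\kappa+O(e^{-\kappa})$ to this integral, and $\pi/b-\pi/\kappa=O(\kappa^{-3})$. So (2.4) yields
$$\int_0^{1/\kappa}\!\!\int_{\mathbb T}d(s,s+h)\,ds\,dh\le C\kappa^{-3}.$$
For $0<h\le1/\kappa$, Parseval's identity and $|\Gamma'|=1$ give
$$\int_{\mathbb T}d(s,s+h)\,ds=\sum_j|\widehat{\Gamma'}_j|^2\Big(1-\frac{\sin^2(jh/2)}{(jh/2)^2}\Big)\ge ch^2\sum_{|j|\le\kappa}j^2|\widehat{\Gamma'}_j|^2 .$$
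The last sum is therefore bounded along the sequence, so $\Gamma\in H^2$. ∎

## 3. Estimates uniform in the spectral parameter

**Lemma 2.** *Let $\kappa>0$. If $\kappa\ge1$ or $(j,k)\ne(0,0)$, then*
$$|R_{jk}|\le C(1+\rho_j)^{-3/2}(1+\rho_k)^{-3/2},\qquad|R_{jk}|\le C(1+\kappa)^{-1}(1+\rho_j)^{-2}.$$

*Proof.* Put $R^\circ(s,t)=R(s,t)+g(0)$ and $\bar\kappa=1+\kappa$. The added constant changes only the $(0,0)$ entry, so by (2.5) it suffices to treat $R^\circ$.

Off the diagonal of $\mathbb T^2$, including across $|h|=\pi$, the kernel $R^\circ$ is a smooth function of $s,t,\Gamma(s),\Gamma(t)$. Its weak derivatives $\partial_s^p\partial_t^q$ with $p,q\le2$ are therefore given by the chain rule. We claim that
$$\int_{\mathbb T}|(\partial_s^p\partial_t^qR^\circ)(s,s+h)|\,ds\le C|h|^{2-p-q}e^{-c\bar\kappa|h|},\qquad0\le p,q\le2.\tag{3.1}$$

For the part $g(h)-g(0)$, this follows from (2.5) and evenness. For $\Phi$, consider
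$$\Theta=h^2d=\int_s^t\!\!\int_s^t\big(1-\cos(\theta(x)-\theta(y))\big)\,dx\,dy .$$
Its derivatives are
$$\partial_t\Theta=2\int_s^t\big(1-\cos(\theta(t)-\theta(y))\big)dy,\qquad\partial_t^2\Theta=2\gamma(t)\int_s^t\sin(\theta(t)-\theta(y))\,dy,$$
$$\partial_s\partial_t\Theta=-2(1-\cos\vartheta),\qquad\partial_s\partial_t^2\Theta=-2\gamma(t)\sin\vartheta,\qquad\partial_s^2\partial_t^2\Theta=2\gamma(s)\gamma(t)\cos\vartheta,$$
where $\vartheta=\theta(t)-\theta(s)$. The remaining ones follow by symmetry. Hence
$$|h|^{p+q}|\partial_s^p\partial_t^qd|\le C\big(\alpha+\mathbf 1_{p=2}|h\gamma(s)|\big)\big(\alpha+\mathbf 1_{q=2}|h\gamma(t)|\big).$$
In each product arising from the chain rule, at most one factor has two $s$-derivatives and at most one has two $t$-derivatives. Since $\alpha$ is bounded, (2.6) gives
$$|h|^{p+q}|\partial_s^p\partial_t^q\Phi(\kappa h,d)|\le Ce^{-c\kappa|h|}(\alpha+|h\gamma(s)|)(\alpha+|h\gamma(t)|).$$
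Each bracket has $L^2(ds)$ norm $O(|h|)$. This proves (3.1).

Fix an even $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let $\chi_\ell=\chi(h/\ell)$ for $0<\ell\le1$. By (3.1), $\|\chi_\ell R^\circ\|_{L^1}\le C\ell^3$.

The kernel $R^\ell=(1-\chi_\ell)R^\circ$ satisfies (3.1) uniformly in $\ell$ and vanishes for $|h|\le\ell$. Thus
$$\|(\bar\kappa^2-\partial_s^2)(\bar\kappa^2-\partial_t^2)R^\ell\|_{L^1}\le C/\ell,\qquad\|(\bar\kappa^2-\partial_s^2)R^\ell\|_{L^1}\le C/\bar\kappa .$$
Integration by parts gives
$$|R^\ell_{jk}|\le\frac C{\ell(1+\rho_j)^2(1+\rho_k)^2},\qquad|R^\ell_{jk}|\le\frac C{\bar\kappa(1+\rho_j)^2}.\tag{3.2}$$
Choose $\ell=(1+\rho_j)^{-1/2}(1+\rho_k)^{-1/2}$ in the first bound, and let $\ell\to0$ in the second. ∎

**Lemma 3.** *There is $C_1\ge1$ such that the following holds for all $\kappa>0$ and $m\ge0$, with $y_j=\frac12\delta_j^2+C_1$. For all $f$,*
$$2Q[f]\ge\sum_j(\rho_j^2+y_j)^{-1/2}|\hat f_j|^2 .$$
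*If $\rho_m^2>C_1$ and $f\in X_{\ge m}$, then*
$$2Q[f]\le\sum_{|j|\ge m}(\rho_j^2-y_j)^{-1/2}|\hat f_j|^2 .$$
*Consequently, for all $n\ge1$ and $\kappa>0$,*
$$|(2\nu_n(\kappa))^{-2}-\kappa^2-m^2|\le C_1.\tag{3.3}$$

*Proof.* If $\kappa\ge1$ or $\hat f_0=0$, Lemma 2 and (2.1) give
$$2|R[f]|\le\sum_jz_j\rho_j^{-3}|\hat f_j|^2,\qquad z_j=\tfrac1{12}\delta_j^2+C_2,$$
for some $C_2\ge1$. Take $C_1=8C_2$, so that $y_j=6z_j+2C_2$.

For the upper bound, the hypotheses imply that $\kappa\ge1$ or $\hat f_0=0$. They also imply $\rho_j^2-y_j\ge\rho_m^2-C_1>0$ for $|j|\ge m$. Use $1+x\le(1-2x)^{-1/2}$ with $x=z_j/\rho_j^2$.

For the lower bound, first suppose $\kappa^2\ge2C_2$. Then $x\le\frac12$, and so $1-x\ge(1+6x)^{-1/2}$. This gives the bound with $6z_j$ in place of $y_j$. For smaller $\kappa$, use $Q_\kappa\ge Q_{\sqrt{2C_2}}$.

Finally, (3.3) follows from min–max on $X_{\le m}$ and $X_{\ge m}$. When $\rho_m^2\le C_1$, the lower bound on $(2\nu_n)^{-2}$ is trivial. ∎

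**Proof of Theorem 1(c).** By (2.2) and (3.3),
$$|\lambda_n(\beta)+b^2-m^2|\le C_1\qquad\text{for all }n\le N(\beta).\tag{3.4}$$
So $n\le N(\beta)$ implies $m^2\le b^2+C_1$. Conversely, if $m^2+C_1<b^2$, then $\nu_n(\kappa)>1/\beta$ for small $\kappa$, and so $n\le N(\beta)$. Since $\sqrt{b^2\pm C_1}=b+O(1/\beta)$, the claim follows. ∎

## 4. Proof of Theorem 1(a)

For $n>b$, the claim follows from (3.4) and Lemma 1. So let $\beta$ be large and $n\le b$. Write
$$\lambda_n(\beta)=-\kappa^2,\qquad E=b^2-\kappa^2=\mu_n+r_n(\beta).$$
By (3.4), $\kappa\asymp\beta$ and $|E|\le Cn^2$. Put
$$\Omega=\omega(1/\kappa)+\frac1\kappa,\qquad\varepsilon=\frac\Omega\kappa+\frac{n^2}{\kappa^2},\qquad\eta_j=\min\Big(1,\frac{j^2}{\kappa^2}\Big).$$
We will use $\omega(a\delta)\le(1+a)\omega(\delta)$ repeatedly. It suffices to prove $|E-\mu_n|\le C(\Omega^2+\varepsilon)$.

### 4.1. An exact reduction

Define $Je_j=J_je_j$ by
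$$J_j=\Big(\frac{b\rho_j(b+\rho_j)}{2\kappa^3}\Big)^{1/2}\asymp\frac{\rho_j}\kappa .$$
Then $J:H^1(\mathbb T)\to L^2(\mathbb T)$ is an isomorphism, and
$$4\kappa^3J_j^2\Big(\frac1{2b}-\frac1{2\rho_j}\Big)=\rho_j^2-b^2=j^2-E .$$
Therefore, for $f\in H^1$,
$$4\kappa^3(\beta^{-1}-Q)[Jf]=S[f]-Z[f]-E\|f\|^2,\qquad Z[f]:=4\kappa^3R[Jf]-U[f].$$

Since $\nu_n(\kappa)=1/\beta$, this form is nonnegative on a subspace of codimension $n-1$ and nonpositive on a subspace of dimension $n$. Hence there are $L^2$-normalized $f^\pm\in H^1$ with
$$\begin{aligned}&f^+\in\operatorname{span}(\phi_1,\dots,\phi_n),&&(S-Z)[f^+]\ge E,\\&f^-\perp\phi_1,\dots,\phi_{n-1},&&(S-Z)[f^-]\le E.\end{aligned}\tag{4.1}$$

### 4.2. Two auxiliary estimates

Let $\gamma_0=\kappa\int_0^{1/\kappa}\gamma(\cdot+y)\,dy$. Then $\|\gamma-\gamma_0\|\le\Omega$ and $\|\gamma_0\|_{H^1}\le C\kappa\Omega$. With $U^{(0)}=\gamma_0^2/4$ we obtain
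$$U=U^{(0)}+U^{(1)},\qquad\|U^{(0)}\|_A\le C\kappa\Omega,\qquad\|U^{(1)}\|_{L^1}\le C\Omega .$$
It follows that $\alpha^2\le|h|\,\big|\int_s^t\gamma^2\big|\le C|h|\Omega(1+\kappa|h|)$. Hence
$$\int_{\mathbb T}\alpha^4ds\le C|h|^3\Omega(1+\kappa|h|).\tag{4.2}$$

Next, the eigenvalue equation reads
$$j^2\hat\phi_{l,j}=\mu_l\hat\phi_{l,j}+\langle U^{(0)}\phi_l,e_j\rangle+\langle U^{(1)}\phi_l,e_j\rangle .$$
By Lemma 1, the first two terms have $\ell^1$ norms $O(l^2)$ and $O(\kappa\Omega)$, and the third has $\ell^\infty$ norm $O(\Omega)$. Multiply by $\min(j^{-2},\kappa^{-2})$, whose sum over $j$ is $O(1/\kappa)$. This gives
$$\sum_j\eta_j|\hat\phi_{l,j}|\le C\Big(\frac\Omega\kappa+\frac{l^2}{\kappa^2}\Big).\tag{4.3}$$

### 4.3. The entries of $Z$

Put $W(z)=z^2F(z)/3\pi$ and $W_\kappa(h)=\kappa W(\kappa h)$. By (2.3), $\int_{\mathbb R}W=1$ and $\int_{\mathbb R}z^2W=15$. For bounded $f$ define
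$$(\mathcal Mf)(s)=\int_{\mathbb R}W_\kappa(h)\Big(\int_0^16x(1-x)U(s+xh)\,dx\Big)f(s+h)\,dh,$$
$$(\mathcal Pf)(s)=\frac18\int_{\mathbb R}W_\kappa(h)\Big(\iint P(x,y)\big(\gamma(s+xh)-\gamma(s+yh)\big)^2dx\,dy\Big)f(s+h)\,dh .$$
By (2.8), the factor multiplying $f(s+h)$ in $\mathcal M-\mathcal P$ is $\kappa^3F(\kappa h)v/\pi$. Define $\mathcal E$ by
$$4\kappa^3R=\mathcal M-\mathcal P+\mathcal E .$$
The function $g$ and the region $|h|>\pi$ contribute $O(e^{-c\kappa})$ to the entries of $\mathcal E$. So (2.9), (4.2) and the definition of $\omega$ give
$$|\mathcal E_{jk}|\le C\Omega/\kappa,\qquad|\mathcal P_{jk}|\le C\Omega^2.\tag{4.4}$$

A change of variables gives $\mathcal M_{jk}=U_{jk}\sigma_{jk}$, where
$$\sigma_{jk}=\int_{\mathbb R}W(z)\int_0^16x(1-x)\,e^{iz(xj+(1-x)k)/\kappa}\,dx\,dz.\tag{4.5}$$
Evenness of $W$ gives $|\sigma_{jk}-1|\le C(j^2+k^2)/\kappa^2$. Integration by parts in $x$ gives $|\sigma_{jk}|\le C\kappa/|j-k|$. Altogether,
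$$Z_{jk}=U_{jk}(J_jJ_k\sigma_{jk}-1)+J_jJ_k(\mathcal E_{jk}-\mathcal P_{jk}).\tag{4.6}$$

**Lemma 4.** *For all $j,k$:*

1. $|Z_{jk}|\le C$;
2. $|Z_{jk}+\mathcal P_{jk}|\le C(\varepsilon+\eta_j+\eta_k)$;
3. $|Z_{jk}|\le C(\Omega+\varepsilon+\eta_k)$.

*Proof.* Part 1 follows from Lemma 2 and $J_j\asymp\rho_j/\kappa$.

For $|j|,|k|\le2\kappa$ we have $|J_jJ_k-1|\le C(n^2+j^2+k^2)/\kappa^2$. So (4.4) and (4.6) give
$$|Z_{jk}+\mathcal P_{jk}|\le C\varepsilon+C(|U_{jk}|+\Omega^2)\frac{j^2+k^2}{\kappa^2}.\tag{4.7}$$
This proves part 2 in that range. Outside it, part 2 follows from part 1.

For part 3 we may assume $|k|\le\kappa$. Translating $U$ by $\pi/|j-k|$ shows, for $j\ne k$,
$$|U_{jk}|\le C\omega(\pi/|j-k|)\le C\Omega(1+\kappa/|j-k|).$$
If $|j|\le2\kappa$, insert this and $j^2\le2k^2+2(j-k)^2$ into (4.7).

If $y=|j|/\kappa>2$, then $|U_{jk}|\le C\Omega$, $J_jJ_k\le Cy$ and $|\sigma_{jk}|\le C/y$. Formula (4.6) gives $|Z_{jk}|\le C(\Omega+y\Omega^2)$. The second bound of Lemma 2 gives $|Z_{jk}|\le C(\Omega+1/y)$. Since $\min(y\Omega^2,1/y)\le\Omega$, part 3 follows. ∎

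Fix an integer $K$. Lemmas 1 and 4 and (4.3) give, for $f,w\in H^1$ and $l,l'\le n+K$,
$$\begin{gathered}|Z[f,w]|\le C\|f\|_A\|w\|_A,\qquad|Z[\phi_l,w]|\le C_K(\Omega+\varepsilon)\|w\|_A,\\|(Z+\mathcal P)[\phi_l,\phi_{l'}]|\le C_K\,\varepsilon.\end{gathered}\tag{4.8}$$

### 4.4. Conclusion

Write $f=\sum c_l\phi_l=u+w$, where $u$ contains the terms with $|l-n|\le K$. Put
$$\mathcal D[f]=\sum_l|\mu_l-\mu_n|\,|c_l|^2 .$$
If $K$ is large, Lemma 1 gives $|\mu_l-\mu_n|\ge c(l-n)^2$ for $|l-n|>K$. Hence $\|w\|_A^2\le CK^{-1}\mathcal D[f]$. Fix $K$, independently of $n$ and $\beta$, so that $|Z[w]|\le\frac12\mathcal D[f]$.

By (4.4) and (4.8),
$$|Z[u]|\le C(\Omega^2+\varepsilon)\|u\|^2,\qquad|Z[u,w]|\le C(\Omega+\varepsilon)\|u\|\,\mathcal D[f]^{1/2}.$$
Since $\varepsilon\le C$, we conclude that
$$|Z[f]|\le C(\Omega^2+\varepsilon)\|f\|^2+\mathcal D[f].$$
The functions in (4.1) satisfy $S[f^\pm]=\mu_n\mp\mathcal D[f^\pm]$. Therefore $|E-\mu_n|\le C(\Omega^2+\varepsilon)$. ∎

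## 5. Fixed index: Theorems 2(b) and 3

In this section $n$ is fixed and constants may depend on it. Thus $\varepsilon\le C\Omega/\kappa\le C\Omega^2$. Let $\mathcal F=\ker(S-\mu_n)$.

**Lemma 5.** $r_n(\beta)=(-Z|_{\mathcal F})_{(n)}+O(\Omega^{5/2})$.

*Proof.* Choose the $\phi_l$ in $\mathcal F$ to diagonalize $-Z|_{\mathcal F}$ in increasing order. Put $\zeta=(-Z|_{\mathcal F})_{(n)}$, which is $O(\Omega^2)$. Write $f=u+w$ with $u\in\mathcal F$ and $w\perp\mathcal F$. Then $\mathcal D[f]\ge c\|w\|_{H^1}^2$.

By Lemma 4 and dominated convergence,
$$\sum_{j,k}\frac{|Z_{jk}|^2}{(1+j^2)(1+k^2)}\to0 .$$
Hence $|Z[w]|\le o(1)\mathcal D[f]$.

Lemma 4, (4.3) and (4.4) also give $|Z[u,e_j]|\le C\|u\|\min(\Omega,\Omega^2(1+j^2))$. Splitting the sum at $|j|=\Omega^{-1/2}$ yields
$$\sum_j\frac{|Z[u,e_j]|^2}{1+j^2}\le C\Omega^{5/2}\|u\|^2 .$$
So for large $\beta$,
$$|Z[f]-Z[u]|+|\zeta|\,\|w\|^2\le\mathcal D[f]+C\Omega^{5/2}\|f\|^2 .$$
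For $f=f^+$ we have $-Z[u]\le\zeta\|u\|^2$, and for $f=f^-$ the reverse inequality holds. Now (4.1) gives $|E-\mu_n-\zeta|\le C\Omega^{5/2}$. ∎

Together with (4.8), this gives
$$r_n(\beta)=(\mathcal P|_{\mathcal F})_{(n)}+O(\Omega/\kappa+\Omega^{5/2}).\tag{5.1}$$

**Proof of Theorem 2(b).** The ground state $\phi_1$ of $S$ is continuous and can be taken strictly positive. The kernel of $\mathcal P$ is nonnegative. By Parseval's identity,
$$\mathcal P[\phi_1]\ge c\,\mathcal P_{00}\ge c'\sum_l|\hat\gamma_l|^2\psi(l/\kappa),$$
where
$$\psi(\xi)=\int_{\mathbb R}W(z)\iint P(x,y)\big(1-\cos(\xi z(x-y))\big)\,dx\,dy\,dz .$$
The function $\psi$ is continuous, and positive for $\xi\ne0$. It is asymptotic to $\xi^2/2$ at $0$ and tends to $1$ at infinity. So $\psi(l/\kappa)\ge c\eta_l$.

Also $\omega(1/\kappa)^2\le4\sum\eta_l|\hat\gamma_l|^2$. Thus $\mathcal P[\phi_1]\ge c\,\omega(1/\kappa)^2$. Since $\Omega\to0$, the error in (5.1) is eventually at most $\frac c2\omega(1/\kappa)^2+C\kappa^{-2}$. ∎

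**Proof of Theorem 3(b).** Here $\omega(\delta)^2\le C\delta$, so the error in (5.1) is $O(\kappa^{-5/4})$. For fixed $x,y,z$, the measures
$$\kappa\big(\gamma(s+xz/\kappa)-\gamma(s+yz/\kappa)\big)^2ds$$
have mass at most $C|z|$. They converge weakly to $|z||x-y|\sum_i[\gamma]_i^2\delta_{s_i}$. Indeed, each jump contributes on an interval of length $|z||x-y|/\kappa$, while the absolutely continuous part of the difference is $O(1/\kappa)$ in $L^2$.

From $\int_0^\infty z^4K_1\,dz=16$ we get $\int_{\mathbb R}|z|W=32/(3\pi)$. For $\phi\in\mathcal F$, dominated convergence gives
$$\kappa\,\mathcal P[\phi]\to\frac18\cdot\frac{32}{3\pi}\cdot\frac15\sum_i[\gamma]_i^2|\phi(s_i)|^2 .$$
Since $\beta/\kappa\to2$, the claim follows. ∎

**Proof of Theorem 3(a).** Now $\Omega\le C/\kappa$. By Lemma 5 it suffices to show that $-4\kappa^2Z[\phi]\to B[\phi]$ for $\phi\in\mathcal F$.

Such $\phi$ lie in $H^3$, so $\sum j^2|\hat\phi_j|<\infty$. Lemma 4 gives $\kappa^2|Z_{jk}|\le C(1+j^2+k^2)$. We may therefore pass to the limit entry by entry in (4.6).

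Fix $j,k$. Since $E\to\mu_n$, Taylor expansion of $J_j$ and of (4.5) gives
$$\kappa^2(J_jJ_k-1)\to\tfrac34\mu_n+\tfrac38(j^2+k^2),\qquad\kappa^2(\sigma_{jk}-1)\to-\tfrac{15}4(j^2+k^2)+\tfrac32(j-k)^2 .$$
The difference quotients of $\gamma$ converge in $L^2$, so
$$\kappa^2\mathcal P_{jk}\to\tfrac18\cdot15\cdot\tfrac1{15}\,(\gamma'^2)_{jk}=\tfrac18(\gamma'^2)_{jk}.$$

Since $\gamma$ is continuous, (2.7) gives $(d-v)/h^4\to-\gamma^4/360$ and $d^2/h^4\to\gamma^4/144$ uniformly as $h\to0$. Both quotients are bounded. Moreover,
$$\Phi(z,d)=\frac{F(z)}{4\pi}\,d+\frac{z^2K_2(|z|)}{16\pi}\,d^2+O(e^{-c|z|}d^3),\qquad\int_{\mathbb R}z^6K_2(|z|)\,dz=315\pi .$$
Consequently
$$\kappa^2\mathcal E_{jk}\to\Big(-\frac{45}{360}+\frac{315}{576}\Big)(\gamma^4)_{jk}=\frac{27}4(U^2)_{jk}.$$

Collecting terms,
$$\kappa^2Z_{jk}\to U_{jk}\Big(\tfrac34\mu_n-\tfrac{27}8(j^2+k^2)+\tfrac32(j-k)^2\Big)+\tfrac{27}4(U^2)_{jk}-\tfrac18(\gamma'^2)_{jk}.$$
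Sum against $\hat\phi_k\overline{\hat\phi_j}$ and use $-\phi''=(\mu_n+U)\phi$. The matrix $(j^2+k^2)U_{jk}$ gives $2\int U(\mu_n+U)|\phi|^2$. The matrix $(j-k)^2U_{jk}$ gives $-\int U(|\phi|^2)''$. The terms in $U^2$ cancel, leaving
$$-\kappa^2Z[\phi]\to\int_{\mathbb T}\Big(\big(6\mu_nU+\tfrac18\gamma'^2\big)|\phi|^2+\tfrac32U(|\phi|^2)''\Big)ds=\tfrac14B[\phi].\qquad∎$$

## 6. Proof of Theorem 1(b)

By Theorem 1(c), $n/\beta$ is bounded. So it suffices to consider sequences $\beta\to\infty$, $n=n(\beta)\le N(\beta)$, along which $n/\beta$ converges. If the limit is $0$, Theorem 1(a) applies.

Otherwise write $\lambda_n(\beta)=-\kappa^2$ and $\rho=\rho_m$. By (3.4),
$$|\rho^2-b^2|\le C_1,\qquad m\asymp\rho\asymp b,\qquad m^2/\rho^2=\tau+o(1).$$
No lower bound on $\kappa$ is assumed. Put $\Lambda=U_{00}(1-\tau)(1-5\tau)$.

**Step 1: the modes $\pm m$.** We show that
$$4\rho^3R[u]=(\Lambda+o(1))\|u\|^2\qquad\text{for }u\in\operatorname{span}(e_m,e_{-m}).\tag{6.1}$$

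Let $j,k\in\{\pm m\}$, fix $M\ge1$, and take $\ell=M/\rho$. By (3.2), $R^\ell_{jk}=O(M^{-1}\rho^{-3})$. The functions $\chi_\ell\,(g-g(0))$ and $(1-\chi_\ell)h^2F(\kappa h)$ have fourth derivatives of $L^1(\mathbb R)$ norm $O(1/\ell)$. So their Fourier transforms at $\pm m$ are also $O(M^{-1}\rho^{-3})$.

By (2.8), (2.9) and continuity of translations in $L^2$,
$$\int_{\mathbb T}\Big|\Phi(\kappa h,d)-\frac{h^2F(\kappa h)}{12\pi}U(s)\Big|\,ds=o(h^2)\qquad(h\to0),$$
uniformly in $\kappa$. Using this on the support of $\chi_\ell$, we obtain
$$R_{jk}=\frac{U_{jk}}{12\pi}\int_{\mathbb R}h^2F(\kappa h)e^{ikh}dh+o(\ell^3)+O(M^{-1}\rho^{-3}).$$
Apply (2.3), let $\beta\to\infty$, and then let $M\to\infty$. This gives $4\rho^3R_{jk}=U_{jk}(1-\tau)(1-5\tau)+o(1)$. Since $U_{m,-m}\to0$, (6.1) follows.

**Step 2: the other modes.** Let $T=\beta^{-1}-Q$. Since $\nu_n(\kappa)=1/\beta$, there are nonzero $f^+\in X_{\le m}$ and $f^-\in X_{\ge m}$ with $\pm T[f^\pm]\ge0$. Write $f^\pm=u^\pm+w^\pm$, where $u^\pm$ contains the modes with $|j|=m$.

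With $y_j$ as in Lemma 3, put $x_j=(\rho_j^2+y_j)^{1/2}$ for $|j|<m$ and $x_j=(\rho_j^2-y_j)^{1/2}$ for $|j|>m$. For large $m$, the number $x_j^2-b^2$ has the sign of $|j|-m$ and modulus at least $\frac14|j^2-m^2|$. Also $x_j\le C(1+\rho_j)$ and $b+x_j\le C(m+|j|)$. Hence
$$\Big|\frac1{2b}-\frac1{2x_j}\Big|=\frac{|x_j^2-b^2|}{2bx_j(b+x_j)}\ge a_j:=c\,\frac{||j|-m|}{m(1+\rho_j)} .$$
By Lemma 3, $\pm T[w^\pm]\le-\sum a_j|\hat w_j^\pm|^2$.

For $|k|=m$, the geometric mean of the two bounds in Lemma 2, with weights $\frac23$ and $\frac13$, gives $|R_{kj}|\le Cm^{-5/3}(1+\rho_j)^{-1}$. Therefore
$$\sum_{|j|\ne m}\frac{|R_{kj}|^2}{a_j}\le Cm^{-7/3}\sum_{|j|\ne m}\frac1{(1+|j|)\,||j|-m|}\le Cm^{-10/3}\log m=o(\rho^{-3}).$$
Since $T[u^\pm,w^\pm]=-R[u^\pm,w^\pm]$, Cauchy–Schwarz gives
$$0\le\pm T[f^\pm]\le\pm T[u^\pm]+o(\rho^{-3})\|u^\pm\|^2-\tfrac12\sum_ja_j|\hat w_j^\pm|^2 .$$
In particular $u^\pm\ne0$. By (6.1) and $|\rho^2-b^2|\le C_1$,
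$$4\rho^3T[u^\pm]=(\rho^2-b^2-\Lambda+o(1))\|u^\pm\|^2 .$$
The two signs together force $\rho^2-b^2=\Lambda+o(1)$, that is, $\lambda_n(\beta)+b^2=m^2-\Lambda+o(1)$. By Lemma 1,
$$r_n(\beta)=U_{00}-\Lambda+o(1)=U_{00}(6\tau-5\tau^2)+o(1).$$
Since $U_{00}=\frac1{4L}\int\gamma^2ds$, the proof is complete. ∎
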